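\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\TT}{\mathcal T}
\newcommand{\bz}{\bm z}
\newcommand{\by}{\bm y}
\newcommand{\bp}{\bm p}
\newcommand{\bq}{\bm q}
\newcommand{\bze}{\bm\zeta}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title{Correlation functions of hard spheres at every point of phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The series expansion for the evolved correlation functions of finitely many hard spheres in a container is proved at every point of phase space and for all times, for any local rule that continues or stops the dynamics at singular collisions. For nonnegative densities the identity requires no integrability, and the sharp decay in the momenta for its absolute convergence is determined. Pointwise validity was known on a nonconstructive set of full measure, and it was open whether this set is the whole domain of the flow. For small spheres in a convex polyhedron, and correlations of order at least two, the two sets are shown to differ by a set of codimension exactly one.
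\end{abstract}

\section{Introduction}

Lanford's proof of the Boltzmann equation \cite{L} starts from a series that gives the $n$--point correlation function of $N$ hard spheres at time $t$ in terms of the initial correlation functions. Formally it comes from iterating the BBGKY hierarchy, which for hard spheres goes back to Cercignani \cite{Ce}. The justification is delicate, because the collision operator integrates over a null set while the flow is defined only almost everywhere. It was carried out by Spohn \cite{Sp}, by Illner and Pulvirenti \cite{IP} and by Uchiyama \cite{U}; see also \cite{CIP,GST}. Later Pulvirenti and Simonella \cite{PS}, working in the whole space, treated empirical measures and deduced the expansion almost everywhere for all integrable densities.

The strongest pointwise statement known to us is due to Simonella \cite[Theorem 1]{S}. For a symmetric density bounded by a Maxwellian, he proved the expansion for all times on an invariant set $\G_n^\dagger$ of full measure. This set is contained in the domain $\G_n^*$ of the $n$--particle flow, and consists of the states that stay regular after almost every insertion of further spheres. It is obtained by an abstract argument. In \cite{S} it is left open how to describe it, and whether it equals $\G_n^*$.

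Informally, with $S(t)$ the transport along trajectories and $Q$ the collision operator, the expansion reads
\begin{equation}\label{eq:formal}
\rho_n(t)=\sum_{m=0}^{N-n}\int_{t>t_1>\dots>t_m>0}dt_1\cdots dt_m\;S(t-t_1)\,Q\,S(t_1-t_2)\cdots Q\,S(t_m)\,\rho^0_{n+m}\;.
\end{equation}
One would like it to hold at least wherever the $n$ spheres have a trajectory. There is an obstruction. We show that $\G_n^\dagger\neq\G_n^*$ in general: an added sphere can prevent a regular collision, and so expose a singular one, with positive probability. At such points the flow does not even define the left hand side of \eqref{eq:formal}, and one has to say what happens at singular collisions. Our main result is that nothing more is needed. {\em For any local prescription at singular collisions, Eq.~\eqref{eq:formal} holds at every point of phase space and for every $t>0$, provided it converges absolutely. If its negative terms are moved to the left, it holds for every nonnegative symmetric Borel density.} The prescription may simply be to discard the trajectory. In a convex polyhedron it can be chosen so that trajectories are continued for all times.

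The proof regards the $n$ spheres as obstacles with a prescribed motion. The other $N-n$ spheres follow their own flow and pass through the obstacles. The theory of the almost everywhere defined dynamics is applied to this second group only, so the state of the first group is arbitrary. The hierarchy follows by counting the contacts between the groups. The idea of such a count is taken from Spohn \cite[Proposition 1]{Sp}, who performs it along the true $N$--particle trajectory after integrating over the $n$ spheres. The change of variables at a contact is the usual one, found also in \cite{S}. What allows a pointwise statement is that we count along the decoupled motion.

Section~\ref{sec:model} sets up the dynamics and Section~\ref{sec:hist} the collision histories. The results are stated in Section~\ref{sec:res} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:conc} says what remains open. Two facts on the dynamics in a polyhedron are proved in the Appendix.

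\section{The hard sphere system}\label{sec:model}

\subsection{Model and notations}

We consider $N$ spheres of unit mass and diameter $a$ in a bounded open set $\Lambda\subset\R^3$. The wall $\partial\Lambda$ is piecewise smooth, $\Lambda$ lies on one side of it, and, as in \cite{S}, the regularity conditions of \cite[pp.~13--14]{A} hold. The centres range over the compact set $D=\{q\in\Lambda:\dist(q,\partial\Lambda)\ge a/2\}$. Every point of $\partial D$ is touched by a ball exterior to $D$, so $\partial D$ is Lebesgue null. We write $z_i=(q_i,p_i)$, $\bz_n=(z_1,\dots,z_n)$, $|\bp_n|^2=\sum_i|p_i|^2$, and
\[
\G_n=\{\bz_n\in(D\times\R^3)^n:\ |q_i-q_j|\ge a\text{ for }i\ne j\}\;,\qquad
\G_k(\bz_n)=\{\by_k:\ (\bz_n,\by_k)\in\G_{n+k}\}\;.
\]

A state splits into {\em clusters}, the connected components of the graph of touching spheres. A cluster is a {\em regular collision} in two cases: it consists of two spheres that do not touch the wall, or of one sphere that touches the wall at a single smooth point. In both cases the normal relative velocity is required to be nonzero, and the elastic law reverses it. A state is {\em regular} if each cluster is a regular collision or a sphere touching nothing.

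Let $\G_n^*$ be the set of states whose trajectory exists for all real times, meets only regular states, and has finitely many collisions in bounded intervals. The flow on $\G_n^*$ is denoted by $T_t$, and at a collision time $T_t\bz_n$ is the outgoing state. Simonella's set is
\begin{equation}\label{eq:dagger}
\G_n^\dagger=\big\{\bz_n\in\G_n^*:\ (T_s\bz_n,\by_k)\in\G^*_{n+k}\text{ for all }s\in\R,\ 1\le k\le N-n\text{ and a.a. }\by_k\in\G_k(T_s\bz_n)\big\}\;.
\end{equation}
We use the following known facts.

\begin{prop}\label{prop:known}
The set $\G_n\setminus\G_n^*$ is Lebesgue null, and $T_t$ is a Borel flow preserving Lebesgue measure {\rm\cite{A}}. The set $\G_n\setminus\G_n^\dagger$ is Lebesgue null {\rm\cite[Proposition 2]{S}}.
\end{prop}

\subsection{Continuation through singular configurations}\label{sec:rules}

Only the backward evolution enters \eqref{eq:formal}. Call a state $(\bq,\bp)\in\G_n$ {\em free} if $(\bq-s\bp,\bp)\in\G_n$ for all small $s>0$. A state is free if and only if all its clusters are.

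A {\em collision rule} is a Borel map $R$, commuting with relabelling, which assigns to each non--free cluster either a free cluster with the same positions and kinetic energy, or the symbol $\Delta$ (``stop''). On an outgoing regular collision it must return the incoming momenta of the elastic law. We apply $R$ to a state cluster by cluster, leaving free clusters unchanged. The result is $\Delta$ if some cluster gives $\Delta$.

The backward evolution $S_s$, $s\ge0$, is defined as follows. Apply $R$, move backwards along straight lines up to the first non--free state, apply $R$ again, and so on. The times at which a non--free state is met are the {\em jump times}. At a jump time, $S_s\bz_n$ is the state {\em before} $R$ is applied; in particular $S_0$ is the identity. The evolution stops at the first time $\tau(\bz_n)\in[0,\infty]$ at which $R$ returns $\Delta$ or jump times accumulate. We put $S_s\bz_n=\Delta$ for $s>\tau$, and also for $s=\tau$ in case of accumulation. We set $S_s\Delta=\Delta$, and all functions vanish at $\Delta$.

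By construction $(s,\bz_n)\mapsto S_s\bz_n$ is Borel, commutes with relabelling, conserves energy until it stops, and satisfies $S_{s+s'}=S_{s'}S_s$. On $\G_n^*$ we have $S_s=T_{-s}$ for $s>0$, whatever the rule.

In any container we can use the {\em minimal rule}, which stops at every non--free cluster other than a regular collision.

For a second example let $\Lambda$ be a convex polyhedron (always such that $D$ has nonempty interior). The admissible positions are described by finitely many constraints $c_\alpha(\bq)\ge0$. Here $c_\alpha$ is either $(|q_i-q_j|-a)/\sqrt2$, or the signed distance of $q_i$ from the plane of a face minus $a/2$. Each $c_\alpha$ is convex, with unit gradient $\nu_\alpha$. A constraint is {\em active} if $c_\alpha(\bq)=0$. Put
\[
K=\{v:\ \nu_\alpha\cdot v\ge0\text{ for all active }\alpha\}\;,\qquad v=-\bp\;.
\]
By convexity, a state is free if and only if $v\in K$. {\em Moreau's rule} \cite{M,B} acts on a cluster with $v\notin K$ and $-v\in K$ by
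\begin{equation}\label{eq:moreau}
v\longmapsto 2\Pi v-v\;,
\end{equation}
where $\Pi$ is the nearest point projection on $K$. If neither $v$ nor $-v$ lies in $K$, it stops. The new vector belongs to $K$, as a sum of elements of $K$. It has length $|v|$, because $\Pi v\perp v-\Pi v$. For a single constraint \eqref{eq:moreau} is the elastic reflection. So this is a collision rule, and in the Appendix we prove:

\begin{prop}\label{prop:global}
For Moreau's rule in a convex polyhedron, $\tau(\bz_n)=\infty$ whenever $v\in K$ or $-v\in K$, in particular for every state without contacts.
\end{prop}

\subsection{Correlation functions}

Fix a rule. For a Borel function $f^0_N:\G_N\to\R$, symmetric in the labels, we define
\begin{equation}\label{eq:rho}
\rho_n(\bz_n,t)=\frac{N!}{(N-n)!}\int_{\G_{N-n}(\bz_n)}f_N^0\big(S_t(\bz_n,\by)\big)\,d\by\;,\qquad \rho_n^0=\rho_n(\cdot,0)\;,
\end{equation}
at every point where the integral makes sense. If $f_N^0\ge0$ this is every point, with values in $[0,\infty]$. On $\G_n^\dagger$ the function \eqref{eq:rho} does not depend on the rule, and it is the one studied in \cite{S}.

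\section{Collision histories}\label{sec:hist}

We write the terms of \eqref{eq:formal} in the language of \cite{Sp,S}. For $\bz_n\in\G_n$ and $j\le n$ let\footnote{In \cite{S} the new sphere may also touch the wall or a second sphere. As the proof of Lemma~\ref{lem:clean} shows, this adds only a null set of histories, except when a sphere is at rest at the centre of a spherical portion of the wall.}
\[
\Omega_j(\bz_n)=\{\omega\in S^2:\ q_j+a\omega\in\operatorname{int}D,\ \ |q_j+a\omega-q_i|>a\text{ for }i\ne j\}\;.
\]
With $u_\pm=\max(\pm u,0)$, the collision operator is $Q=Q^+-Q^-$, where
\[
(Q^\pm\rho_{n+1})(\bz_n,t)=\sum_{j=1}^n\int_{\Omega_j(\bz_n)\times\R^3}d\omega\,d\hat p\;\big[a^2\omega\cdot(\hat p-p_j)\big]_\pm\,\rho_{n+1}(\bz_n,q_j+a\omega,\hat p,t)\;.
\]

A {\em tree} $\TT_{n,m}$, $0\le m\le N-n$, is a sequence $j_1,\dots,j_m$ with $1\le j_l\le n+l-1$. Given a tree, a state $\bz_n$ and times $t=t_0>t_1>\dots>t_m>0$, a {\em collision history} is built recursively from $\bze^0=\bz_n$. Let $(\xi_l,\pi_l)$ be the state of sphere $j_l$ in $S_{t_{l-1}-t_l}\bze^{l-1}$. Choose $\omega_l\in\Omega_{j_l}(S_{t_{l-1}-t_l}\bze^{l-1})$ and $\hat p_l\in\R^3$, and put
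\[
\bze^l=\big(S_{t_{l-1}-t_l}\bze^{l-1},\ \xi_l+a\omega_l,\ \hat p_l\big)\;,\qquad B_l=a^2\omega_l\cdot(\hat p_l-\pi_l)\;.
\]
The history ends in $\bze(0)=S_{t_m}\bze^m$. The value of the tree is
\begin{equation}\label{eq:V}
V(\TT_{n,m})(\bz_n,t)=\int\prod_{l=1}^m dt_l\,d\omega_l\,d\hat p_l\;\Big(\prod_{l=1}^mB_l\Big)\,\rho^0_{n+m}(\bze(0))\;,
\end{equation}
where stopped histories contribute zero. The explicit form of \eqref{eq:formal} is
\begin{equation}\label{eq:exp}
\rho_n(\bz_n,t)=\sum_{m=0}^{N-n}\sum_{\TT_{n,m}}V(\TT_{n,m})(\bz_n,t)\;.
\end{equation}
We denote by $V^\pm$ the integral \eqref{eq:V} with $(\prod_lB_l)_\pm$ in place of $\prod_lB_l$. The series {\em converges absolutely} at $(\bz_n,t)$ if all the $V^\pm$, computed with $|f_N^0|$, are finite there.

\section{The evolution of correlation functions}\label{sec:res}

\begin{thm}\label{thm:main}
Fix any collision rule and a symmetric Borel function $f_N^0$. For every $n\le N$, every $\bz_n\in\G_n$ and every $t>0$ the following hold.
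\begin{enumerate}
\item[(a)] If $f_N^0\ge0$, then, as an identity in $[0,\infty]$,
\begin{equation}\label{eq:pm}
\rho_n(\bz_n,t)+\sum_{m,\,\TT_{n,m}}V^-(\TT_{n,m})(\bz_n,t)=\sum_{m,\,\TT_{n,m}}V^+(\TT_{n,m})(\bz_n,t)\;.
\end{equation}
\item[(b)] If the series converges absolutely at $(\bz_n,t)$, then so does the integral \eqref{eq:rho}, and \eqref{eq:exp} holds.
\item[(c)] For $n<N$, the series converges absolutely everywhere if $|f_N^0|\le g(|\bp_N|)$, with $g$ bounded, nonincreasing and such that
\begin{equation}\label{eq:g}
\int_0^\infty g(r)\,r^{4(N-n)-1}\,dr<\infty\;.
\end{equation}
\end{enumerate}
\end{thm}

Simonella's theorem is the case of Gaussian $g$ and $\bz_n\in\G_n^\dagger$, where almost every history is regular \cite[Lemma 1]{S} and the rule plays no role. Even if the series does not converge absolutely, it can be summed by truncation wherever \eqref{eq:rho} does. Indeed, by (b), (c) and dominated convergence, the series for $f_N^0\one_{\{|f_N^0|+|\bp_N|\le M\}}$ tends to $\rho_n(\bz_n,t)$ as $M\to\infty$.

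The hierarchy and the grand canonical expansion extend in the same way.

\begin{cor}\label{cor:BBGKY}
Under the assumption of Theorem~\ref{thm:main}(c), for every $\bz_n\in\G_n^*$ the function $t\mapsto\rho_n(T_t\bz_n,t)$ is Lipschitz on $(0,\infty)$, and
\[
\frac{d}{dt}\rho_n(T_t\bz_n,t)=(Q\rho_{n+1})(T_t\bz_n,t)\qquad\text{for a.a. }t>0\;.
\]
Moreover, parts (a) and (b) of Theorem~\ref{thm:main} hold for the grand canonical correlation functions $\rho_n=\sum_{k\ge0}\frac1{k!}\int_{\G_k(\bz_n)}f^0_{n+k}(S_t(\bz_n,\by))\,d\by$, the sum over $m$ running over all integers $m\geq0$.
\end{cor}

The decay condition in (c) cannot be weakened.

\begin{thm}\label{thm:sharp}
Let $\Lambda$ be a convex polyhedron with $\frac43\pi a^3N\le|D|/2$, take Moreau's rule, and let $n<N$. Let $f_N^0=g(|\bp_N|)$, with $g\ge0$ bounded and nonincreasing. If \eqref{eq:g} fails, then there is no state $\bz_n$ without contacts and no $t>0$ at which the series converges absolutely.
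\end{thm}

For $g(r)=(1+r)^{-\gamma}$ the exact condition is therefore $\gamma>4(N-n)$.

Finally we describe the set of points that Theorem~\ref{thm:main} adds to $\G_n^\dagger$.

\begin{thm}\label{thm:dagger}
Let $\Lambda$ be a convex polyhedron. Let $\mathbb F\subset\R$ be the field generated by $a$ and the coefficients of the equations of the faces.
\begin{enumerate}
\item[(a)] $\G_n\setminus\G_n^\dagger$ is a countable union of semialgebraic sets of dimension at most $6n-1$, defined over $\mathbb F$. Every state whose $6n$ coordinates are algebraically independent over $\mathbb F$ belongs to $\G_n^\dagger$.
\item[(b)] Let $2\le n<N$, and let $a$ be small enough in terms of $\Lambda$ and $N$. There is a piece of analytic hypersurface $Z\subset\G_n$, disjoint from $\G_n^\dagger$, almost every point of which belongs to $\G_n^*$. Hence $\G_n^*\setminus\G_n^\dagger$ has Hausdorff dimension exactly $6n-1$.
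\end{enumerate}
\end{thm}

The proof of (b) shows that a rule is really needed on $\G_n^*$. If $\bz_n$ is a point of $Z$ with its momenta reversed, then for an open set of $\by$ the backward trajectory of $(\bz_n,\by)$ runs into an edge of $D$. For $n\ge4$ the edge can be replaced by a triple collision. At such a point, for a Maxwellian $f_N^0$ and large $t$, the minimal rule gives a strictly smaller value of $\rho_n$ than Moreau's rule. The expansion is true for both.

\section{Proofs}\label{sec:proofs}

\subsection{Contacts between two groups of spheres}

Throughout this subsection and the next, $X\in\G_n$ and $t>0$ are fixed, $k=N-n\ge1$ and $\theta=\min(t,\tau(X))$. In this subsection we assume $\theta>0$. Put $X(s)=S_sX$, with positions $x_i(s)$ and momenta $\pi_i(s)$. The positions are Lipschitz and extend continuously to $s=\theta$. The jump times of $X$ cut $(0,\theta)$ into countably many open intervals $I$, on each of which $\dot x_i=-\pi_i$ is constant.

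For $Y\in\G_k^*$ let $Y(s)=S_sY$ be the evolution of $Y$ {\em in the absence of} $X$, with positions $y_j(s)$ and momenta $u_j(s)$. Define
\[
d_Y(s)=\min_{i,j}|y_j(s)-x_i(s)|\;,\qquad O_Y=\{s\in[0,\theta]:\ d_Y(s)>a\}\;.
\]
We call $s\in(0,\theta)$ a {\em clean contact} if
\begin{itemize}
\item $s$ is not a jump time of $X$;
\item the spheres of $Y(s)$ touch neither each other nor the wall;
\item exactly one pair $(i,j)$ has $|y_j(s)-x_i(s)|\le a$, and for this pair $y_j(s)=x_i(s)+a\omega$ with $\omega\in S^2$ and $B=a^2\omega\cdot(u_j(s)-\pi_i(s))\ne0$.
\end{itemize}
The contact is positive or negative according to the sign of $B$. At a clean contact $\dot d_Y=-B/a^2$. Thus a positive contact is the right endpoint of a component of $O_Y$, and a negative contact is a left endpoint.

Fix $i$, $j$, $I$ and a rational $r\in I$. For $(s,\omega,p,W)\in I\times S^2\times\R^3\times\R^{6(k-1)}$, place sphere $j$ at $(x_i(s)+a\omega,p)$ and the other $k-1$ spheres at $W$. Let $\Psi_r(s,\omega,p,W)\in\R^{6k}$ be the result of moving them along straight lines from backward time $s$ to backward time $r$. The position of sphere $j$ becomes $x_i(s)+a\omega+(s-r)p$, and $W$ undergoes a shear. Hence $\Psi_r$ is smooth, and its Jacobian has modulus
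\begin{equation}\label{eq:jac}
|a^2\omega\cdot(p-\pi_i)|=|B|\;.
\end{equation}

\begin{lem}\label{lem:clean}
For almost every $Y\in\G_k^*$ we have $d_Y(0)\ne a$ and $d_Y(\theta)\ne a$, and every endpoint in $(0,\theta)$ of a component of $O_Y$ is a clean contact.
\end{lem}

\begin{proof}
For fixed $s$ the set $\{Y:d_Y(s)=a\}$ is null, because the flow of $Y$ preserves measure. We discard these sets for $s=0$, for $s=\theta$ and for the jump times of $X$.

Now let $s\in I$ be an endpoint of a component, and let $|y_j(s)-x_i(s)|=a$. Choose a rational $r\in I$ in that component, so close to $s$ that $Y$ has no collision at $r$ or strictly between $r$ and $s$. Then $Y(r)=\Psi_r(s,\omega,p,W)$, where the parameters describe $Y$ at time $s$ with the momenta it has on the side of $r$. We claim that, if the contact is not clean, the parameters lie in a null set independent of $Y$. This suffices: $\Psi_r$ maps null sets to null sets, the flow preserves measure, and there are countably many choices of $i,j,I,r$.

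The condition $B=0$ defines a null set. So does any further contact that involves a sphere of $Y$ other than $j$, since it confines the position of that sphere to a null set. A contact of $j$ with a second sphere of $X$ confines $\omega$ to a circle. There remains the case $x_i(s)+a\omega\in\partial D$. If $\pi_i\ne0$ on $I$, the map $(s,\omega)\mapsto x_i(s)+a\omega$ has nonzero Jacobian almost everywhere, so the preimage of $\partial D$ is null.

Suppose finally that $x_i\equiv x$ on $I$. The function $h(\omega)=\dist(x+a\omega,\partial\Lambda)$ is Lipschitz on $S^2$, so its gradient vanishes almost everywhere on $\{h=a/2\}$. Discard the exceptional $\omega$, and let $b$ be the point of the wall touched by sphere $j$. The function $\omega'\mapsto|x+a\omega'-b|$ dominates $h$ and equals it at $\omega$. It is therefore critical at $\omega$, which gives $b=x+\frac12a\omega$ or $b=x+\frac32a\omega$.

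In the first case two open balls contained in $\Lambda$ are tangent at $b$ from opposite sides. This is impossible, since $Y\in\G_k^*$ makes $b$ a smooth point of the wall. In the second case the segment from $y_j(r)$ to $y_j(s)$ avoids the open ball of radius $a$ around $x$ and the open ball of radius $a/2$ around $b$. These balls are externally tangent at $y_j(s)$. Hence $\omega\cdot p=0$, that is $B=0$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:flux}
Let $\varphi\ge0$ be a Borel function on $(0,\theta)\times\G_k$, symmetric in the labels, and let $\mathcal C^\pm(Y)$ be the set of clean contacts of sign $\pm$. With $y=(x_i(s)+a\omega,p)$,
\[
\int_{\G_k^*}dY\sum_{s\in\mathcal C^\pm(Y)}\varphi(s,Y(s))
=k\sum_{i=1}^n\int_0^\theta ds\int_{\Omega_i(X(s))\times\R^3}d\omega\,dp\;B_\pm\int_{\G_{k-1}(X(s),y)}dW\,\varphi(s,y,W)\;.
\]
\end{lem}

\begin{proof}
Fix $i,j,I$, and let $E$ be the open set of parameters $(s,\omega,p,W)$ that describe a clean contact of the given sign. Partition $E$ into Borel sets $E_r$, $r\in I\cap\mathbb Q$, such that for parameters in $E_r$ the $k$ spheres touch neither each other nor the wall during their straight motion from $s$ to $r$. For $Y\in\G_k^*$, the clean contacts with parameters in $E_r$ correspond bijectively to the points of $E_r\cap\Psi_r^{-1}(Y(r))$.

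The map $Y\mapsto Y(r)$ preserves measure, and $\G_k^*$ has full measure. By the area formula \cite{AFP} and \eqref{eq:jac}, these contacts contribute $\int_{E_r}|B|\,\varphi$ to the left hand side. Sum over $r$, $I$, $i$ and $j$. The $k$ values of $j$ give equal terms, and the set of admitted $W$ differs from $\G_{k-1}(X(s),y)$ by a null set.
\end{proof}

\subsection{The integrated hierarchy at a fixed point}

\begin{prop}\label{prop:duhamel}
Let $f_N^0\ge0$ and $n<N$. For every $X\in\G_n$ and $t>0$,
\begin{equation}\label{eq:duhamel}
\rho_n(X,t)+\int_0^t(Q^-\rho_{n+1})(S_sX,t-s)\,ds=\rho_n^0(S_tX)+\int_0^t(Q^+\rho_{n+1})(S_sX,t-s)\,ds\;.
\end{equation}
\end{prop}

\begin{proof}
If $\tau(X)=0$, the rule also stops $(X,Y)$ at once for every $Y$ not touching $X$, and both sides vanish. Let then $\theta>0$, and fix $Y$ as in Lemma~\ref{lem:clean}. For $s\in[0,\theta)$ with $d_Y(s)\ge a$, put
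\[
G(s)=f_N^0\big(S_{t-s}(X(s),Y(s))\big)\;.
\]
In words, the two groups ignore each other up to time $s$ and evolve jointly afterwards.

Let $J$ be a component of $O_Y$, and let $s<s'$ belong to $\overline J\cap[0,\theta)$. We claim that
\begin{equation}\label{eq:local}
S_{s'-s}(X(s),Y(s))=(X(s'),Y(s'))\;.
\end{equation}
At the times in $J$ each cluster of the joint state lies within one group, so the rule acts on the groups separately. If $s\notin J$, then $s$ is a negative clean contact. In that case $X(s)$ and $Y(s)$ are free and the touching pair separates, so the joint state is free. At the final time $s'$ the rule is not applied. This proves \eqref{eq:local}. By the semigroup property, $G$ is equal to a constant $G_J$ on $\overline J\cap[0,\theta)$.

If $\theta\in J$, the same reasoning applies up to time $\theta$. If $X(t)\ne\Delta$, then $\theta=t$ and $G_J=f_N^0(X(t),Y(t))$. If $X(t)=\Delta$, the joint evolution stops when that of $X$ does, and for the same reason. Then $G_J=0$, and we read $f_N^0(X(t),Y(t))$ as zero.

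We now compute $\sum_JG_J\in[0,\infty]$ twice, indexing the components first by their left endpoints and then by their right endpoints. By Lemma~\ref{lem:clean},
\[
\one_{\{d_Y(0)>a\}}f_N^0(S_t(X,Y))+\sum_{s\in\mathcal C^-(Y)}G(s)
=\one_{\{d_Y(\theta)>a\}}f_N^0(X(t),Y(t))+\sum_{s\in\mathcal C^+(Y)}G(s)\;.
\]
Multiply by $N!/k!$ and integrate over $Y$. The first term on the left gives $\rho_n(X,t)$. The first term on the right gives $\rho_n^0(S_tX)$, after the measure preserving substitution $Y\mapsto Y(t)$.

To the two sums we apply Lemma~\ref{lem:flux}, with $\varphi(s,Y')=f_N^0(S_{t-s}(X(s),Y'))$ for $Y'\in\G_k(X(s))$ and $\varphi=0$ otherwise. Since $k\cdot N!/k!=N!/(k-1)!$, the integral in $W$ produces $\rho_{n+1}(X(s),y,t-s)$. This yields the two time integrals in \eqref{eq:duhamel}, whose integrands vanish for $s\in(\theta,t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:BBGKY}}

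For $n=N$ the theorem is the definition \eqref{eq:rho}. Let $k=N-n\ge1$.

We begin with (c). In a tree with $m$ nodes, let $P\in\R^{3k}$ collect $\hat p_1,\dots,\hat p_m$ and the momenta of the $k-m$ spheres integrated in $\rho^0_{n+m}$. By conservation of energy, $f_N^0$ is evaluated at a state with $|\bp_N|^2=|\bp_n|^2+|P|^2$, and $|B_l|\le2a^2(|\bp_n|+|P|)$. The remaining variables range over bounded sets. The absolute integral is thus at most
\begin{equation}\label{eq:bound}
C\,t^m\int_0^\infty(|\bp_n|+r)^m\,g(r)\,r^{3k-1}\,dr\;,
\end{equation}
with $C=C(N,a,\Lambda)$. This is finite for $m\le k$, by \eqref{eq:g}.

For (a), assume first that $f_N^0$ is bounded and vanishes for large $|\bp_N|$. Then $f_N^0\circ S_u$ obeys the same bounds for every $u$. So \eqref{eq:bound} shows that all the integrals met in iterating \eqref{eq:duhamel} converge absolutely, and we may write
\begin{equation}\label{eq:signed}
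\rho_n(\bz_n,t)=\rho_n^0(S_t\bz_n)+\int_0^t(Q\rho_{n+1})(S_{t-t_1}\bz_n,t_1)\,dt_1\;.
\end{equation}
This holds at {\em every} point and for each $n<N$. It can therefore be substituted for $\rho_{n+1}$ on the contact surfaces over which $Q$ integrates. After $k$ steps we obtain \eqref{eq:exp}, which rearranges to \eqref{eq:pm}. For general $f_N^0\ge0$, apply this to $\min(f_N^0,M)\one_{\{|\bp_N|\le M\}}$ and let $M\to\infty$. Each term of \eqref{eq:pm} converges monotonically.

For (b), Eq.~\eqref{eq:pm} applied to $|f_N^0|$ shows that \eqref{eq:rho} converges absolutely. Now apply \eqref{eq:pm} to the positive and negative parts of $f_N^0$ and subtract. \qed

\medskip
Under the assumption of the corollary, $Q^\pm\rho_{n+1}$ is bounded on sets of bounded energy, uniformly in time, by the computation giving \eqref{eq:bound} for $m=1$. Thus \eqref{eq:signed} holds. At the point $T_t\bz_n$ it reads
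\[
\rho_n(T_t\bz_n,t)=\rho_n^0(T_0\bz_n)+\int_0^t(Q\rho_{n+1})(T_{t_1}\bz_n,t_1)\,dt_1\;,
\]
which proves the first assertion. For the second, apply Theorem~\ref{thm:main} to $f_N^0/N!$ and sum over the finitely many $N$ for which $\G_N\ne\emptyset$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Almost no history starting from $\bz_n$ stops. Indeed, almost surely each creation takes place in the interior of a free flight, when the existing spheres satisfy $v\in K\cap(-K)$. The new sphere adds a single active constraint. So afterwards $v\in K$ or $-v\in K$, and Proposition~\ref{prop:global} applies.

Next, there is $c>0$ such that
\begin{equation}\label{eq:iso}
\sum_{j=1}^{\ell}a^2|\Omega_j(\bz_\ell)|\ge c\qquad\text{for all }\bz_\ell\in\G_\ell,\ 1\le\ell<N\;.
\end{equation}
The left hand side is the perimeter, relative to $\operatorname{int}D$, of the set $D\cap\bigcup_j\{q:|q-q_j|<a\}$. The volume of this set is bounded below by a positive constant, and is at most $|D|/2$. So \eqref{eq:iso} follows from the relative isoperimetric inequality in the convex domain $\operatorname{int}D$ \cite{AFP}.

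Consider the trees with $m=k=N-n$, and write $\hat p_l=r_le_l$ with $e_l\in S^2$. By conservation of energy, $\rho_N^0(\bze(0))=N!\,g\big((|\bp_n|^2+\sum_lr_l^2)^{1/2}\big)$ depends only on the $r_l$. By the symmetry $e_l\to-e_l$,
\[
\int_{S^2}|\omega_l\cdot(r_le_l-\pi_l)|\,de_l\ge r_l\int_{S^2}|\omega_l\cdot e_l|\,de_l=2\pi r_l\;.
\]
Keep the $t_l$ and $r_l$ fixed. For $l=k,k-1,\dots,1$ in turn, integrate over $e_l$ and $\omega_l$ and sum over $j_l$, using \eqref{eq:iso}. With positive constants $c',c''$ we find
\[
\sum_{\TT_{n,k}}(V^++V^-)\ge c't^k\int_{\R_+^k}g\Big(|\bp_n|+\big(\textstyle\sum_lr_l^2\big)^{1/2}\Big)\displaystyle\prod_{l=1}^kr_l^3\,dr_l
=c''t^k\int_0^\infty g(|\bp_n|+r)\,r^{4k-1}\,dr=\infty\;.
\]
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:dagger}(a)}

We use standard facts on semialgebraic sets \cite{BCR}. By the Appendix, collisions cannot accumulate in a convex polyhedron. A state outside $\G_\ell^*$ therefore reaches a singular state, in the future or in the past, after finitely many regular collisions.

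Fix the direction of time, the ordered list of these collisions, and the constraints active in the singular state. The corresponding initial states are defined by a first order formula with coefficients in $\mathbb F$. By the Tarski--Seidenberg theorem they form a semialgebraic set over $\mathbb F$. This writes $\G_\ell\setminus\G_\ell^*$ as a countable union of such sets $\Sigma_{\ell,\beta}$. In the same way, the relation ``the regular motion from $\bz_n$ is at $\bz_n'$ at time $s$'' is a countable union of semialgebraic relations over $\mathbb F$.

A countable union of semialgebraic sets has positive measure if and only if one of them contains a ball. By \eqref{eq:dagger}, $\bz_n\notin\G_n^\dagger$ thus means one of two things. Either $\bz_n\notin\G_n^*$, or for some $k,\beta$ the regular motion from $\bz_n$ reaches a state $\bz_n'$ such that $\{\by_k:(\bz_n',\by_k)\in\Sigma_{n+k,\beta}\}$ contains a ball. This is a countable union of first order conditions over $\mathbb F$.

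Each of the resulting semialgebraic sets is null, by Proposition~\ref{prop:known}. It therefore has dimension at most $6n-1$, and lies in the zero set of a nonzero polynomial with coefficients in $\mathbb F$. \qed

\subsection{Proof of Theorem~\ref{thm:dagger}(b)}

Here time runs forwards. We first construct $Z$, and then prove that almost all its points are regular for all times.

\subsubsection*{A screened singularity}

Take as origin a fixed interior point of $\Lambda$, and let $a$ be so small that the ball of radius $20a$ around it lies in $D$. Choose the unit vector $e_1$ pointing to an interior point of an edge of $D$. Sphere 1 starts from $-3ae_1$ with momentum $e_1$. If undisturbed, it reaches the edge at a time $\bar s>3a$, when two constraints $\alpha,\beta$ become active transversally. All the other spheres of the reference state $\bz_n$ are at rest. (For $n\ge4$ we may use instead the contacts with spheres 3 and 4, placed at $10ae_1+a(e_1\pm e)/\sqrt2$ with $e\perp e_1$ a unit vector. Nothing changes below.)

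Let $Z$ be the set of states near $\bz_n$ for which the two contact times, computed along straight lines, coincide. The variation of the first of these times is $-\nu_\alpha\cdot(\delta\bq+\bar s\,\delta\bp)/(\nu_\alpha\cdot\bp)$, and likewise for the second. So $Z$ is an analytic and semialgebraic hypersurface, with tangent space
\begin{equation}\label{eq:TZ}
w\cdot(\delta\bq+\bar s\,\delta\bp)=0\;,\qquad w=\frac{\nu_\alpha}{\nu_\alpha\cdot\bp}-\frac{\nu_\beta}{\nu_\beta\cdot\bp}\;.
\end{equation}
At the reference state, the component $w_1\in\R^3$ of $w$ on sphere 1 is nonzero and orthogonal to $e_1$, while $w_2=0$. We complete $e_1$ to an orthonormal basis with $e_2$ parallel to $w_1$.

It remains to fix the other positions. Put $\kappa=a/\bar s$ and take $0<\eta<\kappa^2a/2$. Sphere 2, the screen, is placed at $(0,a-\eta,0)$, so that sphere 1 would just hit it. The remaining spheres are placed in the interior of $D$, at distance more than $5a$ from the $e_1$--axis and more than $2a$ from each other. This is possible for small $a$.

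Now add a sphere at $(0,a-\eta,-a-\kappa a)$ with momentum $\kappa e_3$, and $N-n-1$ further spheres at rest, placed like the remaining ones. At time $a$ the moving added sphere hits the screen head on and stops. Its distance from the axis always exceeds $a$. Sphere 1 could touch the screen only at times $s\ge2a$, and then the screen is at distance at least $((a-\eta)^2+\kappa^2a^2)^{1/2}>a$ from the axis. Up to time $\bar s$ the screen moves by less than $a$. Sphere 1 thus reaches the double contact undisturbed.

These properties persist when $\bz_n$ varies slightly in $Z$ and the $N-n$ added spheres vary in a small open set. After shrinking $Z$, we conclude that $Z\cap\G_n^\dagger=\emptyset$.

\subsubsection*{Almost every point of $Z$ is regular}

We use the sign of the form $L=\delta\bq\cdot\delta\bp$, a classical tool for comparing hypersurfaces with singularity manifolds in semi--dispersing billiards; see \cite{CS}. By Lemma~\ref{lem:lin} in the Appendix, the linearized flow preserves the symplectic form, and $L$ is nondecreasing along it.

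By \eqref{eq:TZ}, the symplectic orthogonal complement of the tangent space of $Z$ is spanned by $\mathcal J=(-\bar s\,w,w)$. We follow $\mathcal J$ along the true $n$--particle motion of the reference state. Before the first collision, $\mathcal J(s)=(-(\bar s-s)w,w)$ and $L=-(\bar s-s)|w|^2<0$.

The first collision is between sphere 1 and the screen. It occurs at time $s_0=3a-a\varepsilon$, where $\sqrt{1-\varepsilon^2}=1-\eta/a$, with $\omega=(q_1-q_2)/a=(-\varepsilon,-\sqrt{1-\varepsilon^2},0)$. In the notation of Lemma~\ref{lem:lin}, $\xi_2=0$ and $\xi_1=\delta q_1+\varepsilon^{-1}(\omega\cdot\delta q_1)e_1$, where $\delta q_1=-(\bar s-s_0)w_1$. The jump of $L$ equals
\[
\frac{\varepsilon}{a}|\xi_1|^2\ \ge\ \frac{(1-\varepsilon^2)(\bar s-s_0)^2|w_1|^2}{a\,\varepsilon}\;,
\]
which tends to infinity as $\eta\to0$. We fix $\eta$ so small that $L>0$ after the collision. Shrinking $Z$ again, we find $s_1>s_0$ such that, for all states in $Z$, the motion is regular on $[0,s_1]$ and
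\begin{equation}\label{eq:signs}
L(\mathcal J(0))<0<L(\mathcal J(s_1))\;.
\end{equation}

Suppose that $Z\setminus\G_n^*$ has positive surface measure. Then one of the sets $\Sigma_{n,\beta'}$ of the previous subsection contains a nonempty relatively open subset $Z_0$ of $Z$. The time $\sigma\notin[0,s_1]$ at which the singular state is reached is a semialgebraic function, so we may assume it to be $C^1$ on $Z_0$.

Fix a point of $Z_0$. For a vector tangent to $Z$ at this point, let $(\delta\bq,\delta\bp)$ be the limit of its linearized evolution at time $\sigma$. The variation of the singular position is $\delta\bq+\bp\,\delta\sigma$, with $\bp$ the limiting momentum. This vector is orthogonal to every active normal.

In a singular state either an active normal is orthogonal to $\bp$, or there are two active normals. Any two of them are linearly independent, since $D$ has nonempty interior. In both cases some combination $w'\ne0$ of active normals is orthogonal to $\bp$. It follows that $w'\cdot\delta\bq=0$ for every tangent vector.

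Thus $(0,w')$ is symplectically orthogonal to the image of the tangent space of $Z$, and so is $\mathcal J(\sigma)$. This image is a hyperplane, so the two vectors are proportional and $L(\mathcal J(\sigma))=0$. That contradicts \eqref{eq:signs} and the monotonicity of $L$. Hence almost every point of $Z$ lies in $\G_n^*$. Together with (a), this gives the dimension. \qed

\subsubsection*{Remark on the case $n=1$}

With curved walls, even $\G_1^\dagger$ can differ from $\G_1^*$. Take a solid ellipsoid of revolution with foci $F\ne F'$. Intersect it with two half--spaces that contain $F$ in their interior and whose boundary planes meet in a line through $F'$. The result is the set $D$ for the container obtained by intersecting the open $a/2$--neighbourhoods of these three convex sets.

A sphere at rest at $F$ belongs to $\G_1^*$. Let it be struck nearly head on, in a direction close but not equal to that of $F-F'$. It then reflects on the ellipsoid and travels to $F'$, which lies on an edge. For small $a$ the projectile, left nearly at rest near $F$, does not interfere. This happens for an open set of projectiles, so the state is not in $\G_1^\dagger$ when $N\ge2$.

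\section{Conclusions}\label{sec:conc}

Once a local rule at singular collisions is fixed, the expansion of the correlation functions has no exceptional points and no exceptional times. The only restriction left is convergence, for which the sharp condition on the decay in the momenta is \eqref{eq:g}. The set $\G_n^\dagger$ marks where the flow alone defines the correlation functions, and it is in general strictly smaller than $\G_n^*$.

Our description of $\G_n^\dagger$ is limited to convex polyhedra, and it is algebraic rather than geometric. In particular, we do not know whether $\G_1^\dagger=\G_1^*$ in a cube. Theorem~\ref{thm:main} does not depend on the answer.

\appendix
\section{On the dynamics in a convex polyhedron}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
A state reached by a free flight has $-v\in K$, so the rule never returns $\Delta$. It remains to exclude accumulation. We use a convexity argument of the kind introduced by Vaserstein \cite{V} and Galperin \cite{G}.

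Suppose that jump times accumulate at $\tau<\infty$. The speed $|v|$ is constant and nonzero, so the position $\bq(s)$ has a limit $\bq^*$. Near $\tau$, only constraints with $c_\alpha(\bq^*)=0$ can be active. When such a constraint is active at $\bq$, convexity gives $\nu_\alpha(\bq)\cdot(\bq-\bq^*)\ge0$. The jump $2(\Pi v-v)$ of $v$ is a nonnegative combination of active normals.

Therefore $F(s)=(\bq(s)-\bq^*)\cdot v(s)$ has nonnegative jumps near $\tau$, and derivative $|v|^2$ between them. Since $F(s)\to0$ as $s\uparrow\tau$, we get $F(s)\le-|v|^2(\tau-s)$. Hence $|\bq(s)-\bq^*|\ge|v|(\tau-s)$. But the path from $\bq(s)$ to $\bq^*$ has length $|v|(\tau-s)$, so it is a straight segment. Then $v$ does not jump near $\tau$, a contradiction.
\end{proof}

Moreau's rule extends the elastic law. So regular collisions cannot accumulate in the past and, by reversibility, they cannot accumulate in the future.

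\begin{lem}\label{lem:lin}
Along a regular trajectory the linearized flow preserves $\delta\bq\cdot\delta'\bp-\delta\bp\cdot\delta'\bq$, and $L=\delta\bq\cdot\delta\bp$ is nondecreasing. At a collision with constraint $c$, normal $\nu=\nabla c$ and incoming momentum $\bp$, the jump of $L$ is
\[
2|\nu\cdot\bp|\;\xi\cdot H\xi\;,\qquad H=\nabla^2c\;,\qquad \xi=\delta\bq-\frac{\nu\cdot\delta\bq}{\nu\cdot\bp}\,\bp\;.
\]
For a collision of spheres $i$ and $j$ along the unit vector $\omega$, it equals $a^{-1}|\omega\cdot(p_i-p_j)|\,|\xi_i-\xi_j|^2$.
\end{lem}

\begin{proof}
A free flight of duration $s$ increases $\delta\bq\cdot\delta'\bp$ by $s\,\delta\bp\cdot\delta'\bp$. At a collision $\bp^+=\bp-2(\nu\cdot\bp)\nu$, and $\xi$ is the variation of the collision point. With $U$ the reflection in $\nu^\perp$, differentiation gives
\[
\delta\bq^+=U\delta\bq\;,\qquad\delta\bp^+=U\delta\bp-2(H\xi\cdot\bp)\,\nu-2(\nu\cdot\bp)\,H\xi\;.
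\]
Since $|\nabla c|=1$ we have $H\nu=0$, and therefore
\[
\delta\bq^+\cdot\delta'\bp^+=\delta\bq\cdot\delta'\bp-2(\nu\cdot\bp)\,\xi\cdot H\xi'\;.
\]
Here $\nu\cdot\bp<0$ and $H\ge0$. Both increments are symmetric in the two vectors and nonnegative when they coincide, which proves the first assertions. Simultaneous collisions in different clusters are independent and are treated one at a time. The last formula follows from $c=(|q_i-q_j|-a)/\sqrt2$ and $\xi_i-\xi_j\perp\omega$.
\end{proof}

\end{document}
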